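\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
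\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Derived Harish-Chandra homomorphisms]{Derived Harish-Chandra Homomorphisms for\\ Symmetric Pairs and Affine Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g=\fk\oplus\fp$ be a complex reductive symmetric pair. The invariant functions on the derived commuting scheme of $\fp$ restrict to a Cartan subspace. We determine all pairs for which this restriction is a quasi-isomorphism: they are the nice pairs of Sekiguchi. For the diagonal pairs this is the derived Harish-Chandra isomorphism, which Li, Nadler and Yun established using Langlands duality. Our proof uses only classical invariant theory and an inequality between weights. We also prove a derived Harish-Chandra isomorphism for the wreath products $\Gamma\wr S_n$, where $\Gamma\subset \mathrm{SL}_2(\C)$ is any finite subgroup. This computes the invariant representation homology of the preprojective algebra of an affine quiver in dimension $n\delta$.
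\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

Let $\g$ be a complex reductive Lie algebra with adjoint group $G$, Cartan subalgebra $\fh$ and Weyl group $W$. The equations $[x,y]=0$ on $\g\times\g$ are not a regular sequence. Their Koszul complex is the algebra of functions on the \emph{derived commuting scheme} of $\g$, and restriction to $\fh$ gives a map
\begin{equation}\label{hc0}
\big(\C[\g\times\g]\otimes\wedge\g^*\big)^G\longrightarrow\big(\C[\fh\times\fh]\otimes\wedge\fh^*\big)^W .
\end{equation}
Berest, Felder, Patotski, Ramadoss and Willwacher \cite{BFPRW1} named it the \emph{derived Harish-Chandra homomorphism} and conjectured that it is a quasi-isomorphism. The conjecture was proved by Li, Nadler and Yun \cite{LNY} with methods from the Betti geometric Langlands program.

Chevalley's restriction theorem, of which \eqref{hc0} is a two-variable refinement, holds for every symmetric pair $\g=\fk\oplus\fp$. The map \eqref{hc0} extends to this setting as well. If $\fa\subset\fp$ is a Cartan subspace, $\fm$ its centralizer in $\fk$, and $N$ its normalizer in the group $K$ of $\fk$, we get
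\begin{equation}\label{hc1}
\Phi:\ \big(\C[\fp\times\fp]\otimes\wedge\fk^*\big)^K\longrightarrow\big(\C[\fa\times\fa]\otimes\wedge\fm^*\big)^N .
\end{equation}
For the diagonal pair $\g\subset\g\oplus\g$ this is \eqref{hc0}. The problem is to decide when $\Phi$ is a quasi-isomorphism.

Apart from \cite{LNY}, the earlier work known to us concerns homological degree zero. Tevelev \cite{Tev} showed that $\rH_0(\Phi)$ is always onto. Bulois, Lehn, Lehn and Terpereau \cite{BLLT} studied the corresponding map for polar representations. For split pairs, where $\fm=0$, Panyushev \cite{Pa} proved that the commuting scheme is a normal complete intersection, so that there is no higher homology. For the other pairs the equations are not a regular sequence, and this method does not apply.

In this paper we solve the problem for all symmetric pairs. We prove that \emph{$\Phi$ is a quasi-isomorphism if and only if the restricted root multiplicities satisfy $m_\alpha+m_{2\alpha}\le 2$} (Theorem~\ref{main}). Such pairs are called \emph{nice}. They were singled out by Sekiguchi \cite{Se} in his study of invariant hyperfunctions, and they are the pairs for which Levasseur and Stafford \cite{LS} described the differential operators annihilating $\C[\fp]^K$. Besides the diagonal and split pairs, there are two classical series and one exceptional pair. We do not use the results of \cite{LNY} or \cite{Pa}; in particular, we obtain a short proof that \eqref{hc0} is a quasi-isomorphism.

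The proof runs as follows. By induction, the cone of $\Phi$ is supported where $y$ is nilpotent, so it coincides with its local cohomology along this locus. We bound the weights of that local cohomology by the method of Van den Bergh \cite{VdB} and Teleman \cite{Te}. It is essential to scale $y$ only, keeping $x$ fixed. With this choice the contributions of $\fp$ and $\fk$ to the bound are given by the same function, with opposite signs. For diagonal pairs they cancel; a similar cancellation underlies Teleman's treatment of differential forms in \cite{Te}. In general we express their difference as an integral of the adjoint character.

A second extension of \eqref{hc0} replaces $W=S_n$ by a wreath product $\Gamma\wr S_n$, and commuting matrices by representations of the preprojective algebra of an affine quiver. The underlying reduced quotient was identified by Crawley-Boevey \cite{CB}. The derived schemes of framed quivers were studied by D'Alesio \cite{DA}; for the framing relevant here the moment map is flat (see \cite{GG}) and there is no higher homology. We treat the unframed problem and show that the derived Harish-Chandra homomorphism is a quasi-isomorphism for all $\Gamma$ and $n$ (Theorem~\ref{quiver}). The invariant homology is generated by the derived traces of \cite{BKR,BFPRW2}.

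The paper is organized as follows. Section~\ref{S2} contains the vanishing lemma used in both proofs. In Section~\ref{S3} we state and prove the theorem on symmetric pairs. Section~\ref{S4} deals with affine quivers. In Section~\ref{S5} we deduce integral identities and give two examples. The weight inequality for the exceptional nice pair needs a separate computation, which is carried out in Appendix~\ref{app}.

\subsection*{Notation}
We work over $\C$. Complexes are graded homologically unless they are written as $\RG$. For a real number $a$ we put $a_+=\max(a,0)$. If $E$ is a finite-dimensional representation of a group and $\lambda$ is a cocharacter, then $\ell_\lambda(E)$ denotes the sum of the absolute values of the negative $\lambda$-weights of $E$, counted with multiplic. We use freely the basic facts on symmetric pairs from \cite{KR}.

\section{Koszul complexes and local cohomology}\label{S2}

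This section is essentially contained in \cite{VdB,Te}; see also \cite{HL}. We include a proof in order to fix signs and to state exactly what we need.

\subsection{Koszul complexes}
For a polynomial map $\mu:X\to F$ of vector spaces, $\Kos(\mu)$ is the DG algebra $\C[X]\otimes\wedge F^*$, with $F^*$ in degree $1$ and $d\xi=\xi\circ\mu$. It represents the derived zero locus of $\mu$. We also regard it as a complex of sheaves on $X$.

\subsection{The unstable locus}\label{strat}
Let a connected reductive group $G$ act linearly on $X$, and let $\chi$ be a character of $G$. The unstable locus $X^{us}$ is the common zero set of all polynomials $f$ satisfying $f(gx)=\chi(g)^wf(x)$ for some $w>0$. Its complement is $X^{ss}$. If $\lim_{t\to0}\lambda(t)x$ exists for a cocharacter with $\langle\chi,\lambda\rangle<0$, then $x\in X^{us}$.

We use the stratification of Hesselink, Kempf, Kirwan and Ness (see \cite{Ho} and \cite[Section~2.1]{HL}). The locus $X^{us}$ is a finite disjoint union of smooth $G$-stable strata $S_1,S_2,\ldots$, each closed in the complement of the preceding ones. Each stratum $S$ has the following form. There are a cocharacter $\lambda$ with $\langle\chi,\lambda\rangle<0$, with weight decomposition $X=X_{<0}\oplus X_0\oplus X_{>0}$, and an open subset $Z\subset X_0$, such that
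\[
G\times_PY\xrightarrow{\ \sim\ }S,\qquad Y=Z\times X_{>0}.
\]
Here $P$ is the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces of $\lambda$.

\subsection{A vanishing lemma}

\begin{lemma}\label{vanish}
Let $E$ be a finite-dimensional representation of $G$. Suppose that, for every cocharacter $\lambda$ with $\langle\chi,\lambda\rangle<0$, all $\lambda$-weights of $E$ are smaller than $\ell_\lambda(X)-\ell_\lambda(\Lie G)$. Then
\[
\RG_{X^{us}}(X,\cO_X\otimes E)^G=0 .
\]
\end{lemma}

\begin{proof}
It suffices to treat cohomology with supports in one stratum $S$. Let $\nu$ be its normal bundle. The only nonzero local cohomology sheaf of $\cO_X\otimes E$ along $S$ has an exhaustive filtration with quotients
\[
\mathcal F_m=\Sym^m\nu\otimes\det\nu\otimes E,\qquad m\ge0 .
\]
At a point $z\in Z$, the map $(\Lie G)_{<0}\to X_{<0}$, $\xi\mapsto\xi z$, is injective with cokernel $\nu_z$. So $\nu_z$ has negative weights, whose sum is $\ell_\lambda(\Lie G)-\ell_\lambda(X)$. By hypothesis, $\mathcal F_m|_Z$ has negative weights. The functions on $X_{>0}$ have nonpositive weights, hence $\rH^\bullet(Y,\mathcal F_m)$ has negative weights.

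Write $P=LU$, where $L$ is the centralizer of $\lambda$. The space $\rH^\bullet(S,\mathcal F_m)^G$ is the $P$-equivariant cohomology of $\mathcal F_m|_Y$. It is therefore filtered by subquotients of
\[
\big(\wedge(\Lie U)^*\otimes\rH^\bullet(Y,\mathcal F_m)\big)^L .
\]
This space is zero, since $(\Lie U)^*$ has negative weights as well.
\end{proof}

\section{Derived commuting schemes of symmetric pairs}\label{S3}

\subsection{The derived Harish-Chandra homomorphism}
Let $\sigma$ be an involution of a reductive Lie algebra $\g$, with eigenspaces $\fk$ and $\fp$ for the eigenvalues $1$ and $-1$. Let $K\subset\mathrm{Aut}(\g)$ be the connected group with Lie algebra $\ad\fk$. Fix a Cartan subspace $\fa\subset\fp$, and put $\fm=\mathfrak z_\fk(\fa)$ and $N=N_K(\fa)$. The image of $N$ in $\mathrm{GL}(\fa)$ is the little Weyl group $W$.

Let $\A(\g)=\C[\fp\times\fp]\otimes\wedge\fk^*$ be the Koszul complex of the map $(x,y)\mapsto[x,y]$. Let $\B=\C[\fa\times\fa]\otimes\wedge\fm^*$, with zero differential. Restriction of functions and of linear forms defines a morphism of DG algebras
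\[
\Phi:\ \A(\g)^K\longrightarrow\B^N .
\]
Both sides have two further gradings, preserved by $d$ and $\Phi$, which we call the \emph{$x$-degree} and the \emph{$y$-degree}. Linear functions of $x$, linear functions of $y$, and the odd generators have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$, respectively.

For a direct sum of pairs, $\Phi$ is the tensor product of the maps for the summands, and each of these maps is a retract of $\Phi$. If $\g$ is abelian or $\sigma$ is trivial, $\Phi$ is the identity. Every pair is a direct sum of pairs of these two kinds and of \emph{irreducible} pairs. By this we mean that $\g$ is semisimple, $\sigma\neq1$, and $\g$ has no proper nonzero $\sigma$-stable ideals.

\subsection{Nice pairs}\label{nice}
Let $m_\alpha$ be the dimension of the weight space $\g_\alpha$ of $\fa$. The pair is \emph{nice} if $m_\alpha+m_{2\alpha}\le2$ for all nonzero $\alpha\in\fa^*$. This property passes to direct summands and to centralizers of elements of $\fa$.

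The tables of restricted roots \cite[Chapter~X]{He} show that an irreducible pair is nice if and only if $\fm$ is abelian and the pair is different from
\begin{equation}\label{bad}
\big(\mathfrak{sl}_{2n+1},\ \mathfrak s(\mathfrak{gl}_n\oplus\mathfrak{gl}_{n+1})\big),\qquad n\ge1 .
\end{equation}
The irreducible nice pairs are the following.
\[
\begin{array}{llcc}
 &(\g,\fk)&\dim\fa&\dim\fm\\[2pt]\hline\\[-9pt]
\mathrm{(I)}&(\mathfrak s\oplus\mathfrak s,\ \mathfrak s),\ \ \mathfrak s\text{ simple}&\rk\mathfrak s&\rk\mathfrak s\\
\mathrm{(II)}&\text{split pairs}&\rk\g&0\\
\mathrm{(III)}&(\mathfrak{sl}_{2n},\ \mathfrak s(\mathfrak{gl}_n\oplus\mathfrak{gl}_n)),\ \ n\ge2&n&n-1\\
\mathrm{(IV)}&(\mathfrak{so}_{2n+2},\ \mathfrak{so}_n\oplus\mathfrak{so}_{n+2}),\ \ n\ge3&n&1\\
\mathrm{(V)}&(\mathfrak e_6,\ \mathfrak{sl}_6\oplus\mathfrak{sl}_2)&4&2
\end{array}
\]
In all cases
\begin{equation}\label{dims}
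\dim\fp-\dim\fk=\dim\fa-\dim\fm\ge0 .
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{main}
For a reductive symmetric pair, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi:\A(\g)^K\to\B^N$ is a quasi-isomorphism;
\item[(b)] $\Phi$ is surjective on homology;
\item[(c)] the pair is nice.
\end{enumerate}
\end{theorem}

Clearly (a) implies (b). We prove the second implication now. The implication (c)$\Rightarrow$(a) takes up the rest of the section.

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
We may assume that the pair is irreducible. Suppose that it is not nice. Then $(\wedge^j\fm^*)^N\ne0$ for some $j>0$. Indeed, if $\fm$ is not abelian, take the $3$-form $\kappa([\,\cdot\,,\cdot\,],\cdot\,)$, where $\kappa$ is the Killing form of $\g$, which is nondegenerate on $\fm$. For the pair \eqref{bad}, take the trace of the $\mathfrak{gl}_n$-block. This is a $K$-invariant linear form on $\fk$ which does not vanish on $\fm$.

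The space $\wedge^j\fm^*\subset\B$ has homological degree $j$ and bidegree $(j,j)$. The corresponding component of $\A(\g)$ is $\wedge^j\fk^*$. An element of this component is a cycle if and only if its contraction with every $[x,y]$, $x,y\in\fp$, is zero. Since $[\fp,\fp]=\fk$, there are no nonzero cycles. Hence $\Phi$ is not surjective on homology.
\end{proof}

\subsection{The weight inequality}
Let $\mathfrak t$ be a Cartan subalgebra of $\fk$, and let $h\in\mathfrak t$ have real eigenvalues on $\g$. We let $\beta$ and $\alpha$ run over the eigenvalues of $\ad h$ on $\fp$ and on $\fk$, with multiplicities. Define
\[
\eta(h)=\sum_\beta\big((-\beta)_++(1-\beta)_+\big)-\sum_\alpha\big((-\alpha)_++(1-\alpha)_+\big).
\]
Both multisets of eigenvalues are symmetric about zero, so
\begin{equation}\label{etaphi}
\eta(h)=\tfrac12\sum_\beta\phi(\beta)-\tfrac12\sum_\alpha\phi(\alpha),\qquad
\phi(s)=2+|s|+(|s|-1)_+ .
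\end{equation}

\begin{proposition}\label{ineq}
For an irreducible nice pair, $\eta(h)>-1$ for all $h$.
\end{proposition}

\begin{proof}
We have $\phi(s)=1+\frac12\big(|s-1|+2|s|+|s+1|\big)$. The formula $|s|=\frac2\pi\int_0^\infty(1-\cos s\omega)\,\omega^{-2}d\omega$ gives
\[
\phi(s)=2+\frac2\pi\int_0^\infty(1-\cos s\omega)\,\frac{1+\cos\omega}{\omega^2}\,d\omega .
\]
Put $\tau_\omega=\sigma\circ e^{i\omega\ad h}$. Its trace on $\g$ is $\sum_\alpha\cos\alpha\omega-\sum_\beta\cos\beta\omega$. Therefore
\begin{equation}\label{integral}
\eta(h)=\dim\fp-\dim\fk+\frac1\pi\int_0^\infty\big(\Tr\tau_\omega-\Tr\sigma\big)\,\frac{1+\cos\omega}{\omega^2}\,d\omega .
\end{equation}
We show that $\Tr\tau_\omega\ge\Tr\sigma$ in types (I)--(IV). By \eqref{dims}, this gives $\eta(h)\ge0$.

(I) The automorphisms $\tau_\omega$ and $\sigma$ interchange the two summands, so both traces vanish.

(II) Here $\Tr\sigma=-\rk\g$. We use Serre's theorem that the adjoint character of a connected compact Lie group is bounded below by minus the rank \cite{Ser}. The centralizer $\fh$ of $\mathfrak t$ is a $\sigma$-stable Cartan subalgebra of $\g$. Let $\g'$ be the centralizer of $\fh\cap\fp$; it is spanned by $\fh$ and the root spaces of the $\sigma$-fixed roots. The other root spaces are permuted by $\tau_\omega$ without fixed points, so we may compute the trace on $\g'$. On the center of $\g'$, $\tau_\omega$ has eigenvalues $\pm1$. On $[\g',\g']$, it fixes a Cartan subalgebra pointwise and has eigenvalues of modulus one, so Serre's theorem applies. Hence $\Tr\tau_\omega\ge-\rk\g$.

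(III) Here $\Tr\sigma=-1$. The automorphism $\tau_\omega$ is conjugation by a unitary diagonal matrix $g$, so its trace is $|\Tr g|^2-1\ge-1$.

(IV) Here $\Tr\sigma=1-n$. The automorphism $\tau_\omega$ is conjugate to $\wedge^2g$ for some $g\in\mathrm O(2n+2,\mathbb R)$ with $\det g=(-1)^n$. If $n$ is even, the eigenvalues of $g$ form $l=n+1$ pairs $e^{\pm i\vartheta_j}$. If $n$ is odd, they are $1$, $-1$ and $l=n$ such pairs. Put $z_j=2\cos\vartheta_j$ and $e=\sum_{j<k}z_jz_k$. Then $\Tr\wedge^2g$ equals $e+n+1$ in the first case and $e+n-1$ in the second. The function $e$ is affine in each variable, so its minimum on $[-2,2]^l$ is attained at a vertex. As $l$ is odd, at a vertex we have $e=\frac12\big((\sum z_j)^2-4l\big)\ge2-2l$. In both cases $\Tr\tau_\omega\ge1-n$.

Type (V) is treated in Appendix~\ref{app}.
\end{proof}

Let $X=\fp\times\fp$, and let $J\subset\C[X]^K$ be the ideal spanned by the invariants of positive $y$-degree. We regard $\A(\g)^K$ and $\B^N$ as complexes of $\C[X]^K$-modules, and write $\RG_J$ for local cohomology.

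\begin{corollary}\label{loccoh}
For an irreducible nice pair, $\RG_J(\A(\g)^K)$ and $\RG_J(\B^N)$ are acyclic in every positive $y$-degree.
\end{corollary}

\begin{proof}
Let $G=K\times\C^*$ act on $X$, with $s\in\C^*$ acting by $(x,y)\mapsto(x,sy)$. Let $\chi$ be the projection to $\C^*$. Then $X^{us}$ is the zero set of $J$. The component of $y$-degree $w$ of $\RG_J(\A(\g)^K)$ has a finite filtration whose quotients are shifts of
\[
\RG_{X^{us}}(X,\cO_X\otimes E_j)^G,\qquad E_j=\wedge^j(\fk^*\otimes\chi^{-1})\otimes\chi^w .
\]
A cocharacter with $\langle\chi,\lambda\rangle<0$ is conjugate to $c\cdot(h,-1)$, with $c>0$ and $h$ as above. We have
\[
\ell_\lambda(X)-\ell_\lambda(\Lie G)=c\sum_\beta\big((-\beta)_++(1-\beta)_+\big)-c\sum_\alpha(-\alpha)_+ ,
\]
and the weights of $E_j$ are at most $c\sum_\alpha(1-\alpha)_+-cw$. The first number exceeds the second by $c(\eta(h)+w)$, which is positive for $w\ge1$. So Lemma~\ref{vanish} proves the first assertion.

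Let $r=\dim\fa$. By Chevalley's theorem, the zero set of $J$ in $\fa\times\fa$ is $\fa\times0$. Hence the only cohomology of $\RG_J(\B^N)$ is
\[
\big(\C[\fa]\otimes\rH^r_{\{0\}}(\fa,\cO)\otimes\wedge\fm^*\big)^N .
\]
Its $y$-degrees are at most $\dim\fm-r\le0$, by \eqref{dims}.
\end{proof}

\subsection{Localization}
Let $C$ denote the cone of $\Phi$.

\begin{lemma}\label{support}
Suppose that the derived Harish-Chandra homomorphism is a quasi-isomorphism for the centralizer of every nonzero $y_0\in\fa$, and that $\g$ is semisimple. Then every element of $\rH_\bullet(C)$ is annihilated by a power of $J$.
\end{lemma}

\begin{proof}
Fix the $x$-degree. The corresponding part of $\A(\g)$ has the form $\C[\fp]\otimes E$, where $\C[\fp]$ consists of the functions of $y$ and $E$ is a finite-dimensional $K$-module. So in each $x$-degree, $C$ is a bounded complex of finitely generated $\C[\fp]^K$-modules. We claim that its homology is supported at the origin of $\fp/\!/K=\fa/W$.

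Let $0\ne y_0\in\fa$, and write $\g=\fl\oplus\fq$, where $\fl$ and $\fq$ are the kernel and the image of $\ad y_0$. Let $H\subset K$ be the stabilizer of $y_0$, and put $N_H=N\cap H$. Consider the commutative square of restriction maps
\[
\begin{CD}
\A(\g)^K@>\Phi>>\B^N\\
@VVV@VVV\\
\A(\fl)^H@>>>\B^{N_H}.
\end{CD}
\]
The Cartan subspaces of $\fl\cap\fp$ are conjugate under the identity component $H^\circ$, so $H=H^\circ N_H$. The bottom arrow is thus obtained from the derived Harish-Chandra homomorphism of $\fl$ by taking invariants of the finite group $H/H^\circ$. Hence it is a quasi-isomorphism.

Now complete the top row at the image of $y_0$ in $\fp/\!/K$, and the bottom row at its image in $(\fl\cap\fp)/\!/H=\fa/N_H$. The right arrow becomes an isomorphism. The orbit of $y_0$ is closed and $\fp=[\fk,y_0]\oplus(\fl\cap\fp)$. By Luna's slice theorem \cite{Lu}, the restriction
\[
(\C[\fp]\otimes E)^K\longrightarrow(\C[\fl\cap\fp]\otimes E)^H
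\]
also becomes an isomorphism. So to study the left arrow we may restrict $y$ to $\fl\cap\fp$.

Write $x=x'+x''$ with $x'\in\fl$ and $x''\in\fq$. The equation $[x,y]=0$ splits into $[x',y]=0$ and $[x'',y]=0$. The $H$-invariant function $\det(\ad y|_\fq)$ does not vanish at $y_0$. Where it is invertible, $\ad y:\fq\cap\fp\to\fq\cap\fk$ is an isomorphism, so the Koszul complex of $[x'',y]$ is a resolution of the subscheme $x''=0$. Hence the left arrow becomes a quasi-isomorphism. This proves the claim.

The support of $\rH_\bullet(C)$ in $X/\!/K$ also lies in the image of the commuting variety. The quotient map preserves intersections of closed invariant subsets. So the support lies in the image of the set of commuting pairs $(x,y)$ with $y$ nilpotent. It remains to check that $J$ vanishes at such a pair. This is clear if $y=0$. Otherwise $y$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element lies in $\fk$ \cite{KR}. Let $\gamma$ be the corresponding cocharacter of $K$. Then $\gamma(t)y=t^2y$, and $x$ has nonnegative $\gamma$-weights because it commutes with $y$. Thus $\gamma(t)(x,y)$ tends to a point of $\fp\times0$ as $t\to0$, and $J$ vanishes there.
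\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
We prove (c)$\Rightarrow$(a) by induction on $\dim\g$. We may assume that the pair is irreducible. The centralizer of a nonzero element of $\fa$ is then a nice pair of smaller dimension. By Lemma~\ref{support}, the natural map $\RG_J(C)\to C$ is a quasi-isomorphism. By Corollary~\ref{loccoh}, $C$ is acyclic in positive $y$-degrees. In $y$-degree zero, $\Phi$ is the Chevalley isomorphism $\C[\fp]^K\to\C[\fa]^W$. Hence $C$ is acyclic.\qed

\begin{corollary}
For an irreducible nice pair, the ring of $K$-invariant functions on the scheme $\{(x,y)\in\fp\times\fp:[x,y]=0\}$ is the normal domain $\C[\fa\times\fa]^W$. The modules $\rH_j(\A(\g))^K$, $0\le j\le\dim\fm$, are maximal Cohen--Macaulay over this ring.
\end{corollary}

\begin{proof}
The centralizer of $\fa$ in the adjoint group is a torus, so the action of $N$ on $\fm$ factors through $W$. By Theorem~\ref{main}, the modules in question are modules of covariants of this finite group.
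\end{proof}

\section{Affine quivers and wreath products}\label{S4}

\subsection{The derived representation scheme}
Let $L=\C^2$, and let $\Gamma\subset\mathrm{SL}(L)$ be a finite subgroup. Let $R$ be the sum of $n$ copies of the regular representation of $\Gamma$, and put
\[
G_n=\mathrm{GL}(R)^\Gamma,\qquad\g_n=\End_\Gamma(R),\qquad M_n=(L\otimes\End R)^\Gamma .
\]
A basis of $L$ identifies the points of $M_n$ with certain pairs of matrices $(x,y)$. Let $\A_n$ be the Koszul complex of the map $M_n\to\g_n$, $(x,y)\mapsto[x,y]$. By the McKay correspondence, $M_n$ is the space of representations of a doubled affine quiver in dimension $n\delta$, where $\delta$ is the minimal imaginary root. The DG algebra $\A_n$ represents the derived representation scheme of its preprojective algebra.

Index a basis of $R$ by $\Gamma\times\{1,\ldots,n\}$, and let $e_{\gamma,i}$ be the diagonal matrix units. We embed $L^n$ in $M_n$ and $\C^n$ in $\g_n$ by
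\[
(p_i)\mapsto\sum_{\gamma,i}\gamma p_i\otimes e_{\gamma,i},\qquad(c_i)\mapsto\sum_{\gamma,i}c_i\,e_{\gamma,i}.
\]
These subspaces are preserved by the group $\Gamma\wr S_n$ of permutation matrices in $G_n$. Restriction defines
\[
\Phi_n:\ \A_n^{G_n}\longrightarrow\big(\C[L^n]\otimes\wedge(\theta_1,\ldots,\theta_n)\big)^{\Gamma\wr S_n},
\]
where the $\theta_i$ are the coordinates on $\C^n$, placed in degree $1$.

\begin{theorem}\label{quiver}
The map $\Phi_n$ is a quasi-isomorphism for all $\Gamma$ and $n$.
\end{theorem}

\subsection{Traces}
Let $\Theta\in\g_n\otimes\g_n^*$ be the tautological matrix of odd generators, so that $d\Theta=[x,y]$. For $f\in\C[L]$, let $\hat f(x,y)$ be the symmetrized noncommutative lift of $f$. The elements
\begin{equation}\label{traces}
\Tr\hat f(x,y),\qquad\Tr\big(\hat f(x,y)\,\Theta\big)
\end{equation}
are the derived traces of \cite{BKR}. For $\Gamma=1$, their restrictions to diagonal matrices are the reduced traces of a polynomial ring in two variables, computed in \cite[Section~4]{BFPRW2}. The same computation gives the following.

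\begin{lemma}\label{onto}
The elements \eqref{traces}, with $f\in\C[L]^\Gamma$, are cycles whose images generate the target of $\Phi_n$.
\end{lemma}

\begin{proof}
The symmetrized polynomials are spanned by the powers $(ax+by)^k$, and $\Tr\big((ax+by)^k[x,y]\big)=0$. So these elements are cycles. Their images are $|\Gamma|\sum_if(p_i)$ and $|\Gamma|\sum_if(p_i)\theta_i$. The target is $(D^{\otimes n})^{S_n}$ for the graded commutative algebra $D=\C[L]^\Gamma\otimes\wedge(\theta)$. In characteristic zero, such an algebra is generated by power sums.
\end{proof}

\subsection{Framing}
Let $V=R^\Gamma$, so that $\dim V=n$. On $X=M_n\times V\times V^*$, consider the moment map
\[
\tilde\mu(x,y,v,\xi)=[x,y]+v\otimes\xi\in\g_n .
\]
We use the stability condition given by the character $\chi=\det_R$ of $G_n$.

\begin{lemma}\label{framed}
We have $\RG_{X^{us}}(X,\cO_X\otimes\wedge\g_n^*\otimes\wedge V)^{G_n}=0$.
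\end{lemma}

\begin{proof}
Let $\langle\chi,\lambda\rangle<0$. The largest $\lambda$-weight of $\wedge\g_n^*\otimes\wedge V$ is $\ell_\lambda(\g_n)+\ell_\lambda(V^*)$. By Lemma~\ref{vanish}, it suffices to show that
\begin{equation}\label{qineq}
\ell_\lambda(M_n)-2\ell_\lambda(\g_n)+\ell_\lambda(V)>0 .
\end{equation}
For $s\in\mathbb Z$, write $R=R_{\le s}\oplus R_{>s}$ according to $\lambda$-weights. The character of $R$ vanishes away from the identity, so
\begin{align*}
\ell_\lambda(M_n)-2\ell_\lambda(\g_n)
&=\sum_s\Big(\dim\Hom_\Gamma(R_{>s},L\otimes R_{\le s})-2\dim\Hom_\Gamma(R_{>s},R_{\le s})\Big)\\
&=\sum_s\frac1{|\Gamma|}\sum_{\gamma\ne1}(2-\Tr_L\gamma)\,\big|\Tr_{R_{\le s}}\gamma\big|^2 .
\end{align*}
This number is nonnegative. If it is zero, every weight space of $R$ is a multiple of the regular representation. In that case the sum of the weights of $V$ is $\langle\chi,\lambda\rangle/|\Gamma|<0$, so $\ell_\lambda(V)>0$. This proves \eqref{qineq}.
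\end{proof}

We recall some standard facts about the semistable locus. At a point of $X^{ss}$, the vector $v$ generates $R$ under $x$ and $y$. Otherwise we get a destabilizing cocharacter by giving weight $0$ to the subspace generated by $v$, and weight $-1$ to a $\Gamma$-stable complement. Hence $G_n$ acts freely on $X^{ss}$, and $\tilde\mu$ is a submersion there. Thus $Z=\tilde\mu^{-1}(0)\cap X^{ss}$ is smooth. The quiver variety $\M=Z/G_n$ is smooth of dimension $2n$ and projective over $X/\!/G_n$. Finally, if $[x,y]+v\otimes\xi=0$ and $v$ is cyclic, then $\xi=0$ \cite[Proposition~2.8]{Na}. So $\xi$ vanishes identically on $Z$. We denote by $\V$ the vector bundle on $\M$ associated with $V$.

\subsection{Proof of Theorem~\ref{quiver}}
The restriction of $\Kos(\tilde\mu)$ to $X^{ss}$ resolves $\cO_Z$. So Lemma~\ref{framed} gives
\[
\big(\Kos(\tilde\mu)\otimes\wedge^kV\big)^{G_n}\simeq\RG(\M,\wedge^k\V).
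\]
The left-hand side lies in nonnegative homological degrees. Hence $\wedge^k\V$ has no higher cohomology.

Now consider the Koszul complex $\Kos(\tilde\mu,\xi)=\C[X]\otimes\wedge\g_n^*\otimes\wedge V$. Eliminating $\xi$, we see that it is quasi-isomorphic to $\A_n\otimes\C[V]$. The scalars in $G_n$ act trivially on $\A_n$, so $(\A_n\otimes\C[V])^{G_n}=\A_n^{G_n}$. On the other hand, the restriction of $\Kos(\tilde\mu,\xi)$ to $X^{ss}$ is quasi-isomorphic to $\cO_Z\otimes\wedge V$ with zero differential. A second application of Lemma~\ref{framed} yields isomorphisms of $\C[X]^{G_n}$-modules
\begin{equation}\label{taut}
\rH_k(\A_n)^{G_n}\cong\rH^0(\M,\wedge^k\V).
\end{equation}

For $k=0$, this identifies the ring $O=\rH_0(\A_n)^{G_n}$ with $\rH^0(\M,\cO)$. The ring $O$ is nonnegatively graded, with $\C$ in degree zero. So $\M$ is connected, hence irreducible, and $O$ is a domain of dimension at most $2n$. By Lemma~\ref{onto}, it maps onto the domain $\C[L^n]^{\Gamma\wr S_n}$ of dimension $2n$. Therefore $\rH_0(\Phi_n)$ is an isomorphism.

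The projective morphism $\M\to\Spec O$ has connected fibers, and both varieties have dimension $2n$, so it is birational. By \eqref{taut}, $\rH_k(\A_n)^{G_n}$ is a torsion-free $O$-module of rank $\binom nk$. The degree $k$ part of the target of $\Phi_n$ also has rank $\binom nk$. Since $\rH_k(\Phi_n)$ is onto by Lemma~\ref{onto}, it is an isomorphism.\qed

\section{Integral identities and examples}\label{S5}

\subsection{Euler characteristics}
We write $K_c$ and $G_{n,c}$ for maximal compact subgroups, with Haar measures of total mass one. Applying Molien's formula to the two sides of Theorems~\ref{main} and~\ref{quiver}, we obtain the following identities of formal power series. In type (I), the first is the constant term identity of \cite{BFPRW1}.

\begin{corollary}
For an irreducible nice pair,
\[
\int_{K_c}\frac{\det_\fk(1-qt\,k)}{\det_\fp(1-qk)\,\det_\fp(1-tk)}\,dk
=\frac1{|W|}\sum_{w\in W}\frac{\det_\fm(1-qt\,w)}{\det_\fa(1-qw)\,\det_\fa(1-tw)} .
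\]
If $d_j$ is the dimension of the degree $j$ part of $\C[L]^\Gamma$, then
\[
\sum_{n\ge0}z^n\int_{G_{n,c}}\frac{\det_{\g_n}(1-t^2g)}{\det_{M_n}(1-tg)}\,dg
=\prod_{j\ge0}\left(\frac{1-zt^{j+2}}{1-zt^j}\right)^{d_j}.
\]
\end{corollary}

\subsection{Examples}

\begin{example}
In type (IV), $W$ is the group of signed permutations of $n$ letters, and it acts on $\fm=\mathfrak{so}_2$ by the product of the signs. The invariant homology is concentrated in degrees $0$ and $1$. Both groups consist of symmetric polynomials in $n$ points of $\C^2$. Those in degree $0$ are even in each point, and those in degree $1$ are odd in each point.
\end{example}

\begin{example}
For the pair \eqref{bad} with $n=1$, take $h$ with eigenvalues $1,-1$ in the $\mathfrak{gl}_2$-block and $0$ in the $\mathfrak{gl}_1$-block. Then $\eta(h)=2\phi(1)-\phi(2)-\phi(0)=-1$. So the estimate in Corollary~\ref{loccoh} fails at $w=1$. This is the $y$-degree of the class in $\fm^*$ which is missing from the image of $\Phi$. The strict inequality in Proposition~\ref{ineq} is therefore essential.
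\end{example}

\appendix
\section{The weight inequality in type (V)}\label{app}

Here $\fk=\mathfrak{sl}_6\oplus\mathfrak{sl}_2$ and $\fp=\wedge^3\C^6\otimes\C^2$. We estimate \eqref{etaphi} directly, by grouping the roots with respect to a subsystem of type $D_4$.

\subsection{Coordinates}
Let the eigenvalues of $h$ on $\C^6$ be $x_1\ge\dots\ge x_6$, and let those on $\C^2$ be $\pm t$, with $t\ge0$. Write the pairs $(x_1,x_2)$, $(x_3,x_4)$, $(x_5,x_6)$ as $m_1\pm a$, $m_2\pm b$, $m_3\pm c$, with $a,b,c\ge0$. Then $m_1+m_2+m_3=0$, and
\[
P:=m_1-m_2\ge a+b,\qquad Q:=m_2-m_3\ge b+c,\qquad T:=m_1-m_3\ge a+c .
\]
Choosing one root from each opposite pair, we get the following values on $h$, with all signs independent:
\[
\begin{array}{lllll}
\fk:&\ 2a,\,2b,\,2c,\,2t;&\ P\pm a\pm b;&\ Q\pm b\pm c;&\ T\pm a\pm c;\\[2pt]
\fp:&\ a\pm b\pm c\pm t;&\ P\pm c\pm t;&\ Q\pm a\pm t;&\ T\pm b\pm t .
\end{array}
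\]
For each of the four columns, take the sum of $\phi$ over the second row minus the sum of $\phi$ over the first row. Call the results $D$, $\delta_P$, $\delta_Q$, $\delta_T$. The Cartan subalgebra contributes $-6$, so
\begin{equation}\label{e6}
\eta(h)=D-6+\delta_P+\delta_Q+\delta_T .
\end{equation}
Let $u_1\ge u_2\ge u_3\ge u_4$ be the numbers $a,b,c,t$ in decreasing order.

\subsection{The first column}
Up to sign, the eight values in $\fp$ are $\beta=u_1\pm u_2\pm u_3\pm u_4$. We have $D=8+D_0+D_1$, where
\[
D_0=\sum_\beta|\beta|-2\sum_iu_i,\qquad D_1=\sum_\beta(|\beta|-1)_+-\sum_i(2u_i-1)_+ .
\]
The sum of the eight values is $8u_1$. Changing the sign of $u_1-u_2-u_3-u_4$ in this sum gives $\sum|\beta|\ge6u_1+2(u_2+u_3+u_4)$. So $D_0\ge4u_1$.

Let $k$ be the number of indices with $2u_i>1$. We can find at most $k+1$ of the values $\beta$ whose sum is at least $2(u_1+\dots+u_k)$. For $k=0$, take none. For $k=1,2$, take the two values $u_1+u_2\pm(u_3+u_4)$. For $k=3,4$, take the four values with at most one minus sign. Since $(|\beta|-1)_+\ge\beta-1$, it follows that $D_1\ge-1$. Thus
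\begin{equation}\label{Dbound}
D\ge7+4u_1 .
\end{equation}

\subsection{The other columns}
The function $\phi$ is convex, so $\sum\phi(P\pm c\pm t)\ge4\phi(P)$. For $s\ge0$ we have $\phi(s)=2+s+(s-1)_+$. Hence, for $0\le d\le P$,
\[
\phi(P+d)+\phi(P-d)-2\phi(P)=\big(d-|P-1|\big)_+\le\min(d,1),
\]
and the value $1$ occurs only if $d=P\ge1$. We apply this with $d=a+b$ and with $d=|a-b|$, and obtain
\[
-\delta_P\le2\max(a,b)\le2u_1,\qquad-\delta_P\le2 .
\]
Equality in the last bound forces $a+b=|a-b|\ge1$, so that exactly one of $a,b$ is zero. The same statements hold for $\delta_Q$ with the pair $b,c$, and for $\delta_T$ with the pair $a,c$. The three pairs cannot each contain exactly one zero. Therefore
\[
\delta_P+\delta_Q+\delta_T\ge-6u_1\qquad\text{and}\qquad\delta_P+\delta_Q+\delta_T>-6 .
\]

We combine these bounds with \eqref{e6} and \eqref{Dbound}. If $u_1<1$, then $\eta(h)\ge1-2u_1>-1$. If $u_1\ge1$, then $\eta(h)>4u_1-5\ge-1$. This completes the proof of Proposition~\ref{ineq}.\qed

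\end{document}
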